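# Two Touches Make Race Detection Quadratic: Sparse Reachability Simulates Branching Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

The best race detectors for programs with futures take time about $T_1+k^2$, where $T_1$ is the work and $k$ is the number of future operations. We show that the $k^2$ term is necessary unless satisfiability of nondeterministic branching programs of size $2^{\delta n}$ can be decided in time $2^{(1-\delta)n}$ for some $\delta>0$. The bound holds even if every future is touched at most twice and the detector sees the whole trace and outputs one bit. For structured single-touch futures we show, unconditionally, that near-linear work suffices under any parallel schedule.

The lower bound follows from an embedding theorem. The truth table of an $n$-variable branching program of size $2^{o(n)}$ appears in the reachability relation of a DAG with only $2^{n/2+o(n)}$ edges. The same theorem gives tight quadratic lower bounds for diameter, radius, directed girth, transitive reduction and reachability oracles in sparse graphs. These bounds do not use SETH, 3SUM, APSP or the hyperclique hypothesis, whose refutations were announced in 2026.

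## 1. Introduction

### 1.1 The problem

An execution of a program with futures is a DAG. Its vertices are *strands*, which are instruction sequences containing no parallel control. There are three kinds of edges:

- A *continue* edge joins consecutive strands of one task.
- A *create* edge goes from a strand ending in `create` to the first strand of the new future.
- A *get* edge goes from the last strand of a future to the strand that follows a `get` of its handle.

Write $u\preceq v$ if $v$ is reachable from $u$. A memory location is *racy* if two incomparable strands access it and at least one of them writes. We consider the two standard guarantees of a race detector:

- **Decide:** say whether any location is racy.
- **Locate:** list the racy locations.

Call an execution **$t$-touch** if both of the following hold:

1. Each handle is passed to `get` at most $t$ times.
2. Every strand that issues a `get` is reachable from the continuation of the corresponding `create`.

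The 1-touch executions are the *structured* futures of Utterback, Agrawal, Fineman and Lee [1]. Starting the path in condition 2 at the continuation ensures that eager sequential execution never blocks, as [1] requires.

### 1.2 Previous results

**Algorithms.** In the table, $\alpha$ is the inverse Ackermann function and $\hat k\le k$ is the largest number of future operations in one task.

| Futures | Sequential time | Work of parallel detector |
|---|---|---|
| Structured | $O(T_1\alpha)$ [1] | $O(T_1+k^2)$ [4] |
| General | $O(T_1+k^2)$ [2]; $O(T_1\alpha+k^2)$ [1] | $O(T_1\log\hat k+k^2)$ [3] |

For traces of $N$ events with threads and locks, vector clocks detect happens-before races in $O(N^2)$ time in the worst case.

**Lower bounds for races.** Kulkarni, Mathur and Pavlogiannis [5] proved a quadratic lower bound under the Orthogonal Vectors (OV) hypothesis for finding a happens-before race *that involves a read*. Neither Decide nor Locate requires finding such a race.

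For Decide, they gave a reduction from a model-checking problem that is itself solvable in time $O(N^{3/2})$. They also showed that no SETH-based bound can exceed $N^{3/2}$ unless nondeterministic SETH fails. To my knowledge, no matching lower bound for Decide was known.

**Lower bounds for sparse graphs.** Known quadratic bounds rest on several different assumptions:

- Diameter rests on CNF satisfiability or OV [6].
- Radius rests on the Hitting Set hypothesis [7].
- Weighted directed girth rests on minimum-weight clique [8].
- Unweighted directed girth rests on the $k$-Cycle hypothesis [9]. This directly postulates that finding short cycles takes quadratic time. It also readily implies hardness of reachability oracles and of Locate.

In 2026, refutations were announced of ETH and hence SETH [10], of the 3SUM and APSP hypotheses [11], and of the weighted-clique and hyperclique hypotheses [11, 12].

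Abboud, Hansen, Vassilevska Williams and Williams [13] had earlier based the hardness of edit distance and related problems on a much weaker assumption than SETH: hardness of satisfiability for branching programs. I know of no earlier tight reduction from formula or branching-program satisfiability to the problems studied here.

### 1.3 Hypotheses

A *branching program* is a DAG with a start node and an accept node. Each edge is either unlabelled or labelled by a literal. The program accepts an input if some start–accept path has only true labels. Programs may therefore be nondeterministic. The *size* is the number of nodes plus edges.

> **BP-SETH.** There is no $\delta>0$ for which satisfiability of $n$-variable branching programs of size at most $2^{\delta n}$ can be decided in time $O(2^{(1-\delta)n})$.

This is a weakening of the hypotheses in [13]. It holds if exhaustive search is essentially optimal for polynomial-size formulas, or for NC circuits, or for fan-in-two circuits of depth $o(n)$.

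The algorithms of [10] concern fixed-width CNFs, and the standard conversion of a formula into such a CNF adds a variable for each gate. As far as I know, BP-SETH remains open.

One of our results uses a stronger hypothesis. It is the branching-program analogue of the $\forall\exists$-SETH of [14].

> **$\forall\exists$-BP-SETH.** The same statement holds for deciding whether $\forall x\in\{0,1\}^{n/2}\ \exists v\in\{0,1\}^{n/2}: P(x,v)=1$.

Algorithms run on a word RAM. All our reductions are deterministic. The lower bounds also cover bounded-error algorithms if the hypotheses are assumed against such algorithms.

### 1.4 New results

A DAG is *layered* if its vertices are partitioned into $V_0,\dots,V_\ell$, with $\ell\ge2$, and every edge goes from one layer to the next. We call the vertices of $V_0$ *sources* and those of $V_\ell$ *sinks*.

**Theorem 1 (embedding).** Let $P(x,v)$ be a branching program of size at most $S$, where $x,v\in\{0,1\}^{n/2}$ and $2\le n\le S\le2^n$. In time
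$$2^{\,n/2+O(\sqrt{n\log S})}$$
one can construct three layered DAGs, each with one source $s_x$ for every $x$, such that:

- **(A)** In $G$, the source $s_x$ reaches a sink $t_{x,v}$ if and only if $P(x,v)=1$. The name of $t_{x,v}$ is computable from $(x,v)$ in time $\mathrm{poly}(n)$.
- **(B)** $G^\exists$ has exactly one sink $t_x$ for every $x$. The source $s_x$ reaches $t_x$ if and only if $P(x,v)=1$ for some $v$.
- **(C)** In $G^\forall$, every source reaches every sink if and only if $P$ accepts every input.

**Theorem 2 (race detection).** Fix $0<\varepsilon\le1$. The following hold even for 2-touch executions, and even for detectors given the entire trace in advance.

- **(a)** Under BP-SETH, Locate cannot be solved in time $O(k^{2-\varepsilon})$ on executions with $T_1=O(k)$.
- **(b)** Under BP-SETH, there is $\gamma=\Omega(\varepsilon^2)$ such that Decide cannot be solved in time $O(T_1^{1+\gamma}+k^{2-\varepsilon})$.
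- **(c)** Under $\forall\exists$-BP-SETH, Decide cannot be solved in time $O(k^{2-\varepsilon})$ on executions with $T_1=O(k)$.

The same statements hold for happens-before races with threads and locks, with $T_1$ counting events and $k$ counting lock operations.

Thus, under BP-SETH, the exponent 2 in the bounds of [1] and [2] is optimal.

**Theorem 3 (sparse graphs).** Let $m$ be the number of vertices plus edges, and fix $\varepsilon>0$. Under BP-SETH, none of the following can be done in time $O(m^{2-\varepsilon})$:

1. Computing the diameter of an undirected unweighted graph.
2. Computing the radius of an undirected unweighted graph.
3. Approximating the girth of a directed unweighted graph within a factor less than 2.
4. Deciding whether a DAG is transitively reduced.
5. Counting the pairs in the transitive closure of a DAG.

Moreover, no reachability oracle for DAGs has preprocessing time $O(m^{2-\varepsilon})$ and query time $O(m^{1-\varepsilon})$. No fully dynamic $s$–$t$ reachability algorithm has amortized time $O(m^{1-\varepsilon})$ per operation.

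Repeated breadth-first search matches each of these bounds.

The reductions also have consequences that need no hypothesis. It is shown in [13], in deriving Corollary 1 there, that deterministic $2^{(1-\Omega(1))n}$-time satisfiability algorithms for formulas of size $2^{o(n)}$ imply two circuit lower bounds:

- $\mathsf E^{\mathsf{NP}}$ has no formulas of size $2^{o(n)}$.
- $\mathsf{NTIME}[2^{O(n)}]$ is not contained in nonuniform $\mathsf{NC}$.

Formulas convert to branching programs with polynomial blow-up. So a deterministic algorithm beating Theorem 2(a), 2(b) or 3 would prove both statements.

Our last result is unconditional. It shows that the threshold between one and two touches is the same for parallel detection.

**Theorem 4 (one touch).** For a 1-touch execution with $K$ strands, under any parallel schedule, reachability can be maintained with $O(1)$ worst-case time and space per strand. A query "$u\preceq v$?", where $v$ is executing and $u$ has already started, takes $O(\log^2K)$ worst-case time. The structure uses only sequentially consistent reads and writes, and never waits.

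Consequently, Locate can be solved with $O(T_1\log^2K)$ work, assuming atomic updates to each location's access history.

This removes the $k^2$ term of [4] at the cost of a polylogarithmic factor.

### 1.5 The idea

To simulate $P$, a path must repeatedly consult the same $n$ input bits. But a vertex name holds only about $n/2$ bits.

We let $x$ be the starting point of a walk in a grid, and $v$ its direction. Vertices store the current position but not the direction, which is guessed again, one coordinate at a time, whenever it is needed. The endpoints force the walk to be straight, so all guesses agree. Given the position, the time and a coordinate of $v$, an edge can also recover the corresponding coordinate of $x$.

The convexity argument that forces straight walks is Behrend's [15]. Changing one coordinate at a time resembles the product constructions of Hesse [16] and of Abboud and Bodwin [17]. Behrend-type sets have also served as consistency checks in Subset Sum reductions, for example in [14]. The new step is to use the straight walk as read-only memory for an arbitrary computation.

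## 2. Proof of Theorem 1

### Parameters

Put
$$b=\lceil\sqrt{n\log S}\rceil,\qquad D=\lceil n/(2b)\rceil,\qquad R=S.$$
Split each of $x$ and $v$ into $D$ blocks of lengths $b_1,\dots,b_D\le b$. Reading blocks as integers, regard $x$ and $v$ as vectors in
$$Q=Q_1\times\dots\times Q_D,\qquad Q_i=\{0,\dots,2^{b_i}-1\}.$$
A literal *belongs to block $i$* if its variable is a bit of $x_i$ or $v_i$. Define
$$Z=\prod_{i=1}^D\{0,\dots,(R+1)2^{b_i}-1\},\qquad W=\{0,\dots,RD4^b\}.$$

Call a quantity *small* if it is at most $2^{O(\sqrt{n\log S})}$. Since $\log S\le\sqrt{n\log S}$, the quantities $n$, $S$, $R$, $D$, $2^b$ and $|W|$ are small. So is $(R+1)^D$, because $D\le\sqrt{n/\log S}+1$. Therefore
$$|Z|=2^{n/2}(R+1)^D$$
is $2^{n/2}$ times a small factor.

Below, $e_i$ is the $i$th unit vector and $\|\cdot\|$ is the Euclidean norm. An edge is omitted if its head would lie outside the stated vertex set.

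### Part (A)

The vertices of $G$ are the tuples $(j,z,\sigma,p)$, where $0\le j\le RD$, $z\in Z$, $\sigma\in W$, and $p$ is a node of $P$. The layer is $j$.

For $j<RD$, write $j=rD+(i-1)$ with $0\le r<R$ and $1\le i\le D$. We call this *step $i$ of sweep $r$*. For every $a\in Q_i$ such that $\xi=z_i-ra$ lies in $Q_i$, include the edge
$$(j,z,\sigma,p)\longrightarrow(j+1,\ z+ae_i,\ \sigma+a^2,\ p')$$
whenever one of the following holds:

- $p'=p$.
- $P$ has an unlabelled edge $p\to p'$.
- $P$ has an edge $p\to p'$ whose literal belongs to block $i$ and is true when $(x_i,v_i)=(\xi,a)$.

Set
$$s_x=(0,x,0,\mathrm{start}),\qquad t_{x,v}=(RD,\ x+Rv,\ R\|v\|^2,\ \mathrm{accept}).$$
Different pairs $(x,v)$ may share a sink. In the first layer keep only the vertices $s_x$. In the last layer keep only the vertices with $p=\mathrm{accept}$.

There are at most $S$ edges for each choice of $(j,z,\sigma,a)$. So $G$ has size $|Z|$ times a small factor, and it can be listed within the claimed time.

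*Suppose $P(x,v)=1$.* Fix an accepting path of $P$. It has at most $R$ edges. Starting from $s_x$, choose $a=v_i$ at step $i$ of every sweep.

Just before step $i$ of sweep $r$ we have $z_i=x_i+rv_i$, so $\xi=x_i$. In each sweep, take the next edge of the accepting path at the step for its block, or at step 1 if it is unlabelled. At all other steps, and after reaching the accept node, leave $p$ unchanged. The values of $z$ and $\sigma$ stay in $Z$ and $W$, and the walk ends at $t_{x,v}$.

*Suppose $s_x$ reaches $t_{x,v}$.* Fix a path. Let $a^{(r)}\in Q$ be the vector of values $a$ chosen during sweep $r$. Comparing the endpoints gives
$$\sum_{r=0}^{R-1}a^{(r)}=Rv,\qquad\sum_{r=0}^{R-1}\|a^{(r)}\|^2=R\|v\|^2.$$
Hence
$$\sum_{r=0}^{R-1}\|a^{(r)}-v\|^2=R\|v\|^2-2\langle Rv,v\rangle+R\|v\|^2=0,$$
and so $a^{(r)}=v$ for every $r$.

At step $i$ of sweep $r$, we therefore have $a=v_i$ and $z_i=x_i+rv_i$, which gives $\xi=x_i$. Thus every labelled edge of $P$ used along the path is true on the one input $(x,v)$. The last components of the vertices trace a start–accept path in $P$, so $P(x,v)=1$.

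### Part (B)

Write $\langle0,z,\sigma\rangle$ for the sink $(RD,z,\sigma,\mathrm{accept})$ of $G$. Append $D$ layers with vertices $\langle i,z,\sigma\rangle$, for $1\le i\le D$, $z\in Z$ and $\sigma\in W$. The new edges are
$$\langle i-1,z,\sigma\rangle\longrightarrow\langle i,\ z-Rae_i,\ \sigma-Ra^2\rangle\qquad(a\in Q_i).$$
In the last layer keep only the vertices $t_x=\langle D,x,0\rangle$ for $x\in Q$. This is $G^\exists$, and its size is again $|Z|$ times a small factor.

The vertex $\langle0,z,\sigma\rangle$ reaches $t_x$ exactly when $(z,\sigma)=(x+Rv,R\|v\|^2)$ for some $v\in Q$. So $s_x$ reaches $t_x$ exactly when it reaches $t_{x,v}$ for some $v$. Part (A) now gives (B).

### Part (C)

We add to $G$ a bypass that connects $s_x$ to precisely those sinks that are *not* of the form $t_{x,v}$ for this $x$.

Write $[0,x,0]$ for $s_x$. Add vertices $[i,z,\tau]$ in layer $i$, for $1\le i\le D$, $z\in Z$ and $\tau\in W\cup\{\bot\}$. From $[i-1,z,\tau]$, add an edge to $[i,z',\tau']$ for every $z'\in Z$ that agrees with $z$ outside coordinate $i$, where
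$$\tau'=\begin{cases}\tau+Ra^2&\text{if }\tau\ne\bot\text{ and }z'_i-z_i=Ra\text{ for some }a\in Q_i,\\ \bot&\text{otherwise.}\end{cases}$$

For each $z\in Z$, the source $s_x$ reaches exactly one vertex $[D,z,\tau]$. If $z=x+Rv$ for some $v\in Q$, then $\tau=R\|v\|^2$. Otherwise $\tau=\bot$.

Finally, join $[D,z,\tau]$ to each sink $(RD,z,\sigma,\mathrm{accept})$ with $\sigma\ne\tau$ by a new path of $RD-D\ge1$ edges. The result $G^\forall$ is layered and has size $|Z|$ times a small factor.

The bypass has the stated property, and it meets $G$ only at sources and sinks. By (A), the unreachable source–sink pairs are exactly the pairs $(s_x,t_{x,v})$ with $P(x,v)=0$. This proves (C). ∎

### Two facts used below

**Complementation.** From a branching program of size at most $S$, with $S\ge n$, one can construct a program for the complementary function in time $S^{O(1)}$. This is the standard branching-program form of the Immerman–Szelepcsényi theorem [18]. Take a nondeterministic logspace machine for "the program rejects this input", fix the program, and form the machine's configuration graph with a clock.

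**Running time.** Suppose $S\le2^{O(\delta n)}$. Then the graphs of Theorem 1 have size and construction time at most
$$M=2^{(1/2+O(\sqrt\delta))n}.$$
This remains true after multiplying by any small factor. For $0<\varepsilon\le1$ and $\delta=c\varepsilon^2$, with $c>0$ a sufficiently small absolute constant,
$$M\le M^{2-\varepsilon}\le2^{(1-\varepsilon/2+O(\sqrt\delta))n}\le2^{(1-2\delta)n}.\tag{1}$$
So solving instances of size $M$ in time $O(M^{2-\varepsilon})$ is fast enough to contradict the relevant hypothesis. Where necessary, we add an unused variable to make $n$ even.

## 3. Proof of Theorem 2

**Lemma 5.** Let $H$ be a layered DAG of size $m$, and let $(a_1,b_1),\dots,(a_p,b_p)$ be source–sink pairs. In time $O(m+p)$ one can construct a 2-touch execution with $k=\Theta(m)$ and $T_1=O(m+p)$, with the following property. It has locations $L_1,\dots,L_p$ such that $L_j$ is racy if and only if $a_j$ does not reach $b_j$, and no other location is racy.

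The same holds for a trace with threads and locks.

*Proof.* First reduce all out-degrees to at most two, by replacing the outgoing edges of each vertex with a binary out-tree. This preserves reachability between original vertices and keeps the size $\Theta(m)$. Now run this program.

```
main:
    for each vertex u, in topological order:
        handle[u] = create F(u)
    for each vertex u of out-degree 0:
        get(handle[u])

F(u):
    for each in-neighbour w of u:
        get(handle[w])
    for each j with u = a_j or u = b_j:
        write L_j
```

The adjacency lists and the lists of indices $j$ are read-only input. The bounds on $k$ and $T_1$ are immediate, and each handle is touched once or twice.

If $w$ is an in-neighbour of $u$, then `main` stores `handle[w]` before it creates `F(u)`. So the execution is 2-touch and the handles are not racy.

All writes of `F(u)` to the locations $L_j$ occur in its last strand. The only edges leaving `F(u)` are get edges from that strand. They lead either to `F(w)` for an out-neighbour $w$ of $u$, or to the final loop of `main`, from which no future is reachable.

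Hence the last strand of `F(u)` reaches the last strand of `F(w)` exactly when $u$ reaches $w$. The location $L_j$ is accessed only by `F(a_j)` and `F(b_j)`, and $b_j$ does not reach $a_j$. This proves the claim for futures.

For locks, use one thread per vertex and one lock per edge. Run the threads one after another in topological order. Thread $u$ first acquires and releases the lock of each incoming edge. It then performs its writes. Finally it acquires and releases the lock of each outgoing edge. The happens-before edges between different threads correspond exactly to the edges of the graph, so the same conclusion holds. ∎

Let $P$ have $n$ variables and size at most $2^{\delta n}$, where $\delta=c\varepsilon^2$ as in (1).

**Parts (a) and (c).** Apply Lemma 5 to $G^\exists$ and the pairs $(s_x,t_x)$. There are fewer pairs than vertices, so $T_1=O(k)$. By Theorem 1(B), the location $L_x$ is race-free exactly when $P(x,v)=1$ for some $v$.

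Therefore $P$ is satisfiable exactly when some $L_x$ is missing from the output of Locate. Also, $\forall x\,\exists v:P(x,v)=1$ holds exactly when Decide reports no race. Both parts follow from (1).

**Part (b).** Choose $d\in\{\lceil\delta n\rceil,\lceil\delta n\rceil+1\}$ so that $n-d$ is even. Split the variables as $(w,x,v)$, with $|w|=d$ and $|x|=|v|=(n-d)/2$.

Complement $P$, form its $2^d$ restrictions to the possible values of $w$, and connect these restrictions in series. This gives a branching program of size $2^{O(\delta n)}$ for
$$P'(x,v)=\bigwedge_{w\in\{0,1\}^d}\neg P(w,x,v).$$

Construct the graph $G$ of Theorem 1(A) for $P'$. Apply Lemma 5 with **all** $2^{n-d}$ pairs $(s_x,t_{x,v})$. The execution is race-free exactly when $P'$ accepts every input, that is, exactly when $P$ is unsatisfiable.

For sufficiently small $c$, its parameters satisfy
$$k\le2^{(1/2+O(\sqrt\delta))n},\qquad T_1=O(k+2^{n-d})=O(2^{(1-\delta)n}).$$
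It can be constructed in time $2^{(1-\delta)n}\mathrm{poly}(n)$.

Take $\gamma=\delta/2$. Then $(1-\delta)(1+\gamma)<1-\delta/2$, and together with (1) this gives
$$T_1^{1+\gamma}+k^{2-\varepsilon}=O(2^{(1-\delta/2)n}).$$
A detector with this running time would refute BP-SETH with parameter $\delta/2$. ∎

Part (b) is consistent with the $N^{3/2}$ barrier of [5]. Its hard executions have many more memory accesses than synchronization operations.

## 4. Proof of Theorem 3

We may assume $\varepsilon\le1$. Every construction below enlarges a graph from Theorem 1 by at most a small factor. By (1), it suffices to show that the answer determines whether $P$ is satisfiable.

Throughout this section, $G^\exists$ is built from $P$, and $G^\forall$ is built from the complement of $P$. Thus every source of $G^\forall$ reaches every sink exactly when $P$ is unsatisfiable.

**Girth.** Let $G^\exists$ have layers $V_0,\dots,V_\ell$. Add a back edge $t_x\to s_x$ for each $x$. Every cycle uses some number $j\ge1$ of back edges and has length $j(\ell+1)$. A cycle with $j=1$ exists exactly when some $s_x$ reaches $t_x$ in $G^\exists$. So the girth is $\ell+1$ if $P$ is satisfiable, and at least $2(\ell+1)$ otherwise.

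**Transitive reduction.** Add a forward edge $s_x\to t_x$ to $G^\exists$ for each $x$. An edge between consecutive layers is never redundant. The new edge $s_x\to t_x$ is redundant exactly when $s_x$ reaches $t_x$ in $G^\exists$. So the graph is transitively reduced exactly when $P$ is unsatisfiable.

**Transitive closure.** Add to $G^\forall$ one vertex with edges from all sources and to all sinks. The number of reachable ordered pairs of distinct vertices increases by $|V_0|+|V_\ell|$, plus the number of previously unreachable source–sink pairs. Counting before and after the addition therefore decides satisfiability.

**Data structures.** For an oracle, preprocess $G^\exists$ and query the at most $m$ pairs $(s_x,t_x)$.

For dynamic reachability, insert the edges of $G^\exists$ and use two further vertices $s$ and $t$. For each $x$, insert $s\to s_x$ and $t_x\to t$, make a query, and delete the two edges. This takes $O(m)$ operations.

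In both cases the operations are nonadaptive, so $O(\log m)$ independent repetitions suffice to control bounded error.

**A gadget for diameter and radius.** Given a layered DAG $H$ with layers $V_0,\dots,V_\ell$, form an undirected graph called its *core*:

1. Forget the edge directions.
2. Add a vertex $y$ in layer $-1$, adjacent to all sources.
3. Add a vertex $y'$ in layer $\ell+1$, adjacent to all sinks.
4. Add a hub, and join it to every vertex in layers $-1,\dots,\ell+1$ by a separate path of length $\ell$.

Every core vertex is within distance $\ell$ of the hub, so all distances in the core are at most $2\ell$.

A simple path between two layered vertices either passes through the hub, and then has length at least $2\ell$, or changes layer by one at every step. Hence, for every source $s$ and sink $t$,
$$\operatorname{dist}(s,t)\ge\ell,\quad\text{with equality if and only if }s\text{ reaches }t\text{ in }H.\tag{2}$$

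**Diameter.** Take the core of $G^\forall$. Attach a pendant path of length $\ell$ to every source and every sink. There are three kinds of pairs:

- If at least one vertex is in the core, the distance is at most $3\ell$.
- If both are on pendant paths at sources, or both on pendant paths at sinks, the distance is at most $2\ell+2\le3\ell$, using $y$ or $y'$.
- If they are on the pendant paths at a source $s$ and a sink $t$, the distance is at most $2\ell+\operatorname{dist}(s,t)$, with equality at the two tips.

By (2), the diameter is at most $3\ell$ exactly when every source reaches every sink, that is, exactly when $P$ is unsatisfiable.

**Radius.** Start from $G^\exists$. For each bit position $j\le n/2$ and each $\beta\in\{0,1\}$, add a directed path with one vertex in each of the layers $1,\dots,\ell-1$. Give it incoming edges from all $s_x$ for which bit $j$ of $x$ is $\beta$. Give it outgoing edges to all $t_x$ for which bit $j$ of $x$ is not $\beta$.

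Now $s_x$ reaches every $t_{x'}$ with $x'\ne x$, and whether it reaches $t_x$ is unchanged. So some source reaches all sinks exactly when $P$ is satisfiable.

Take the core of this DAG. Attach a pendant path of length $\ell$ to every sink, and one of length $2\ell-1$ to $y$. A source that reaches all sinks has eccentricity at most $2\ell$.

Conversely, suppose a vertex $u$ has eccentricity at most $2\ell$. It is within distance $2\ell$ of the tip of the pendant path at $y$, so it lies on that path or is adjacent to $y$. It must then be within distance $\ell$ of every sink.

Vertices on the pendant path at $y$, including $y$, are at distance at least $\ell+1$ from every sink. The neighbour of $y$ on its path to the hub is at distance at least $\min(\ell+2,\,2\ell-1)>\ell$ from every sink. So $u$ is a source, and by (2) it reaches all sinks.

Thus the radius is at most $2\ell$ exactly when $P$ is satisfiable. ∎

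## 5. Proof of Theorem 4

As in [1], treat `spawn` and `sync` as special cases of `create` and `get`. We use two structures on the strands.

- The continue and create edges form the *creation tree*. Let $<$ be its preorder, in which a created future is visited before the continuation. This is the order of eager sequential execution.
- Because handles are touched at most once, each strand has at most one outgoing continue or get edge. Following these edges from $u$ gives the *join path* of $u$, which includes $u$.

Every strand counts as its own ancestor.

**Lemma 6.** Every edge goes forward in the order $<$.

*Proof.* This is clear for continue and create edges. Suppose some get edge goes backward, and choose one whose head $g$ is earliest in a topological order. Let it come from the future $F$, and let $c'$ be the continuation of the creation of $F$.

By condition 2, there is a path from $c'$ to the strand that issues this `get`. By the choice of $g$, all edges of that path go forward, so $c'<g$. But every strand of $F$ precedes $c'$ in preorder. The get edge therefore goes forward, a contradiction. ∎

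The next lemma is a form of the invariant behind the MultiBags algorithm of [1] that does not depend on the schedule.

**Lemma 7.** Suppose $u\le v$. Let $w(u,v)$ be the last strand on the join path of $u$ that is at most $v$. Then $u\preceq v$ if and only if $w(u,v)$ is an ancestor of $v$ in the creation tree.

*Proof.* The "if" direction is immediate. For the converse, choose the path from $u$ to $v$ that is lexicographically largest with respect to $<$.

Suppose a create edge comes before a get edge on this path. Then some create edge is followed by a get edge with only continue edges between them. This segment traverses one future $F$, from its creating strand $c$ to the strand $g$ that follows its `get`.

By condition 2, the segment can be replaced by a path from $c$ to $g$ that starts with the continue edge of $c$. The continuation comes after the first strand of $F$ in preorder. So the new path is lexicographically larger, a contradiction.

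The chosen path therefore follows the join path of $u$ to an ancestor $z$ of $v$, and then descends the creation tree. If $z=v$, we are done.

Otherwise $z$ has a child in the tree, so it is not the last strand of its task. Its successor $z'$ on the join path is then its continuation, which is its last child. If $z'>v$, then $z=w(u,v)$. If $z'\le v$, then $v$ lies in the subtree of $z'$, and we repeat the argument with $z'$. ∎

**Jump pointers.** We use the jump pointers of Myers [19]. In a rooted forest that grows by adding leaves, each new node receives $O(1)$ immutable fields in $O(1)$ time. Level-ancestor and lowest-common-ancestor queries take $O(\log K)$ time. The same search finds the nearest ancestor satisfying a predicate that is monotone along the path to the root, with $O(\log K)$ evaluations of the predicate.

Applied to the creation tree, this gives ancestor tests and comparisons under $<$ in $O(\log K)$ time.

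**Insertion.** We partition the strands into *chains*, each of which is a segment of a join path. A chain has jump pointers towards its first strand, a field `last`, and an initially empty field `exit`.

A strand $g$ is inserted just before it starts. It has at most two predecessors along continue or get edges, and they have finished. Set its *weight* to one plus the sum of their weights.

If it has no such predecessor, it starts a new chain. Otherwise it extends the chain of a predecessor of largest weight. That predecessor is the last strand of its chain, since it has only one successor on its join path.

The insertion performs its writes in this order:

1. Initialize the immutable fields of $g$.
2. Set the `last` field of its chain to $g$.
3. If there is a second predecessor, set the `exit` field of that predecessor's chain to $g$.

This takes $O(1)$ time. All writes to one chain's fields are ordered by $\preceq$, so they do not conflict. Weights increase along a join path and at least double at each exit. A join path therefore meets $O(\log K)$ chains.

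**Query.** To decide whether $u\preceq v$:

1. If $u>v$, answer no.
2. Start at the chain of $u$. While its `exit` is set and is at most $v$, move to the chain containing that exit strand.
3. Search backward from the current chain's `last` field for its last strand $w\le v$.
4. Answer whether $w$ is an ancestor of $v$ in the creation tree.

By Lemma 6, step 1 is correct and the predicate in step 3 is monotone. The query makes $O(\log K)$ comparisons, so it takes $O(\log^2K)$ time.

**Correctness under concurrent insertions.** The strand at which the query enters its final chain lies on the join path of $u$ and is at most $v$. By the order of writes, the `last` field read in step 3 is that strand or a later one. Hence $w$ lies on the join path of $u$, and a yes answer is always correct.

Conversely, suppose $u\preceq v$, and let $w^*=w(u,v)$. Lemma 7 gives $w^*\preceq v$. So every strand on the join path from $u$ to $w^*$ was completely inserted before the query began.

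Step 2 therefore reaches the chain of $w^*$. Every later strand of that chain is greater than $v$, and so is its exit if that is set. The query thus finds $w=w^*$ and answers yes.

**Race detection.** Use the access history of [1, §3]. Each location stores its last writer and the readers since that write. A read is checked against the last writer and then recorded. A write is checked against the last writer and all recorded readers, and then replaces them. There are at most two queries per access in total.

A failed check exhibits a race, because an executing strand cannot precede a different strand that has already started. If all checks at a location succeed, then consecutive writes are ordered and each read is ordered between its neighbouring writes. By transitivity, the location is not racy.

Locate therefore takes $O(T_1\log^2K)$ work. ∎

## 6. Limits of the results

Theorems 1 and 4, and all the reductions, are unconditional. The time lower bounds depend on the stated hypotheses, and they do not exclude improvements by logarithmic factors.

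For Decide with $T_1=O(k)$, our quadratic bound needs the $\forall\exists$ hypothesis. The nondeterministic barrier of [5] suggests that ordinary satisfiability will not suffice in that regime.

The cycles in Theorem 3 have polylogarithmic length when $P$ has polynomial size. We do not prove the $k$-Cycle hypothesis for cycles of constant length.

Theorem 4 bounds total work and the cost of each reachability operation. It does not analyse contention on the access history.

## References

1. R. Utterback, K. Agrawal, J. Fineman, I-T. A. Lee. Efficient race detection with futures. PPoPP 2019. arXiv:1901.00622.
2. K. Agrawal, J. Devietti, J. Fineman, I-T. A. Lee, R. Utterback, C. Xu. Race detection and reachability in nearly series-parallel DAGs. SODA 2018.
3. Y. Xu, K. Singer, I-T. A. Lee. Parallel determinacy race detection for futures. PPoPP 2020.
4. Y. Xu, K. Agrawal, I-T. A. Lee. Efficient parallel determinacy race detection for structured futures. SPAA 2021.
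5. R. Kulkarni, U. Mathur, A. Pavlogiannis. Dynamic data-race detection through the fine-grained lens. CONCUR 2021. arXiv:2107.03569.
6. L. Roditty, V. Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. STOC 2013.
7. A. Abboud, V. Vassilevska Williams, J. Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. SODA 2016.
8. A. Lincoln, V. Vassilevska Williams, R. Williams. Tight hardness for shortest cycles and paths in sparse graphs. SODA 2018.
9. M. Dalirrooyfard, V. Vassilevska Williams. Conditionally optimal approximation algorithms for the girth of a directed graph. ICALP 2020.
10. OpenAI. The Exponential Time Hypothesis is false. Also Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Manuscripts, October 2026, as described in [12].
11. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
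12. N. Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880. Also J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082.
13. A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends. STOC 2016. arXiv:1511.06022.
14. A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. Scheduling lower bounds via AND Subset Sum. ICALP 2020. arXiv:2003.07113.
15. F. Behrend. On sets of integers which contain no three terms in arithmetical progression. PNAS 32, 1946.
16. W. Hesse. Directed graphs requiring large numbers of shortcuts. SODA 2003.
17. A. Abboud, G. Bodwin. The 4/3 additive spanner exponent is tight. STOC 2016.
18. N. Immerman. Nondeterministic space is closed under complementation. SIAM J. Comput. 17, 1988. Also R. Szelepcsényi. The method of forced enumeration for nondeterministic automata. Acta Informatica 26, 1988.
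19. E. W. Myers. An applicative random-access stack. Information Processing Letters 17, 1983.
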